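\documentclass[reprint,twocolumn,aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\aff}{\mathrm{aff}}

\begin{document}
\title{Self-stress can program exactly the operator concave stiffness curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine all the ways in which the stiffness of an elastic network can depend on its pre-stress $\Pi$. A function is the shear modulus of a freestanding frame with one state of self stress and no floppy modes if and only if it equals $\mu_0+\sum_j w_j\lambda_j\Pi/(1+\lambda_j\Pi)$, with $\mu_0>0$, $w_j\ge0$ and $\lambda_j$ real. We build each such curve exactly, together with its range of stability, from bonds of a single material. The limits of these curves are precisely the operator concave functions that are nonnegative at $\Pi=0$, and all of them are approached by generic, fully stressed frames grown by bond splitting. The classification extends to the whole elasticity tensor and, up to limits, to any number of states of self stress. We also prove two effects previously seen in simulations. Tensile pre-stress suppresses non-affinity, under a sharp $1/\Pi$ bound, and a shear modulus that crosses zero is always accompanied by multistability.
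\end{abstract}
\maketitle

\section{Introduction}

Mechanical metamaterials owe their properties to the way they are put together. Internal stress is a particularly attractive design variable, because it can still be adjusted once the architecture is fixed. It stiffens tensegrities \cite{Calladine,ConnellyWhiteley,Guest}, controls the response of motor-driven gels \cite{Sheinman}, and can turn a monostable unit into a switch \cite{Micheletti}.

Bose, Vermeulen, Storm and Ellenbroek \cite{Bose} isolated this variable by studying freestanding frames with one state of self stress (SSS), whose amplitude $\Pi$ is varied at fixed geometry. They proved that affine moduli do not depend on $\Pi$. For non-affine frames they showed numerically that the moduli do change, that tension suppresses non-affinity, and that pre-stress produces bistability. Later work has estimated the moduli of random stressed networks \cite{Cui}, developed a general linear response formalism \cite{Zhang}, and tuned stressed networks by pruning \cite{Galvani}. These studies start from a network and find its response.

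In this paper we ask the opposite question: which responses are possible at all? For stress-free networks this is known. Camar-Eddine and Seppecher \cite{CES} characterized the static response, and Guevara Vasquez, Milton and Onofrei \cite{GMO} its dependence on frequency, in the tradition of Foster's theorem for circuits \cite{Foster}. Their constructions add springs and masses freely. Pre-stress cannot be assigned in this way, since force balance ties all tensions together and a single SSS leaves only one redundant bond. We show that a complete answer exists nonetheless.

We first fix the model. We then derive an exact form of the energy and introduce two building blocks. With these we classify the linear response and bound the non-affinity, before turning to multistability. Two geometrical proofs are given in the appendices.

\section{Geometrical mechanics: Rigid frames and admissible self-stresses}
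\label{sec:model}

We use the model of Ref.~\cite{Bose}. A \emph{frame} has $N_s$ nodes at positions $r_i$, joined by $N_b$ bonds that may cross or overlap without interacting. Bond $k$, from node $i$ to node $j$, has initial length $\ell_k$ and direction $\hat n_k$. For any nodal field $u$ we write $u_k=u_j-u_i$, and $e_k=\hat n_k\cdot u_k$ is the linearized extension. A \emph{zero mode} has all $e_k=0$, and a frame is \emph{rigid} if its only zero modes are rigid motions. An SSS is a set of tensions $t_k$ in equilibrium at every node, that is,
\be\label{eq:sss}
\sum_k t_k\,\hat n_k\cdot u_k=0\quad\text{for every field }u .
\ee
By Maxwell--Calladine counting \cite{Calladine}, a rigid frame in the plane has
\be\label{eq:count}
s=N_b-2N_s+3
\ee
independent SSS $t^{(\alpha)}$. All frames whose moduli we discuss are rigid.

The actual tensions are $\tau_k=\sum_\alpha\Pi_\alpha t_k^{(\alpha)}$. At length $\ell_k'$ a bond stores the energy $Y_k(\ell_k'-\ell_{\mathrm{eq},k})^2/2\ell_{\mathrm{eq},k}$, where $Y_k>0$ is a force scale. The rest lengths are chosen to produce $\tau_k$ in the initial geometry:
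\be\label{eq:rest}
\frac{Y_k}{\ell_{\mathrm{eq},k}}=\frac{Y_k+\tau_k}{\ell_k}.
\ee
We call $\Pi$ \emph{admissible} if $\tau_k>-Y_k$ for all $k$, so that the rest lengths are positive.

A set of \emph{driven} nodes, which affinely spans space, is moved by a deformation gradient $\Lambda$. The other, \emph{internal}, nodes go to $\Lambda r_i+\delta_i$. We put $\delta_i=0$ on driven nodes and $\Delta_k=\delta_j-\delta_i$.

The frames of Ref.~\cite{Bose} belong to the following class. A \emph{square frame} is a rigid frame with $s=1$ that lies in the unit square. It is driven at the corners $A=(0,0)$, $B=(1,0)$, $C=(1,1)$ and $D=(0,1)$. The four sides are bonds, and the SSS is normalized so that their $t_k$ add up to $-2$. The frame is \emph{tensile} if $t_k\ge0$ on all other bonds. Simple shear displaces $C$ and $D$ by $(\gamma,0)$.

\section{Self-stressed frames: Energy and building blocks}
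\label{sec:blocks}

Inserting Eq.~(\ref{eq:rest}) and dropping a term independent of the deformation, the energy is
\[
\calE=\calE_0+\frac12\sum_k\frac{\tau_k}{\ell_k}\ell_k'^2,\quad
\calE_0=\sum_k\frac{Y_k}{2\ell_k}(\ell_k'-\ell_k)^2 .
\]
The second term is Connelly's stress energy \cite{Connelly}. Affine fields are null vectors of this quadratic form: for any matrix $T$ and field $v$, Eq.~(\ref{eq:sss}) applied to $T^Tv$ gives $\sum_k\tau_k(T\hat n_k)\cdot v_k=0$. Since $\ell_k'=|\ell_k\Lambda\hat n_k+\Delta_k|$, we obtain, at any strain,
\be\label{eq:exact}
\calE=\calE_0(\Lambda,\delta)+\frac12\sum_k\frac{\tau_k}{\ell_k}|\Delta_k|^2 .
\ee
Setting $\delta=0$ recovers the affine result of Ref.~\cite{Bose}.

To second order in the displacement $u$ we have $\calE=q/2$, with
\be\label{eq:q}
q=\sum_k\frac{1}{\ell_k}\left(Y_ke_k^2+\tau_k|u_k|^2\right).
\ee
Here $u_k$ may be replaced by $\Delta_k$ in the last term. Let $\epsilon$ list the components of the imposed strain, so that $\epsilon=(\epsilon_{xx},\epsilon_{yy},\gamma)$ in the plane. Then
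\[
q=\epsilon^T\sC_\aff\epsilon+2\delta^T\Xi\epsilon+\delta^T\Big(\sK+\sum_\alpha\Pi_\alpha\Omega_\alpha\Big)\delta ,
\]
where none of the matrices depends on $\Pi$, and $\sK\succ0$ (positive definite) by rigidity. We call the frame \emph{stable} if the last term is positive definite. In that case $\min_\delta q=\epsilon^T\sC(\Pi)\epsilon$ defines the moduli, and the $\gamma\gamma$ entry of $\sC$ is the shear modulus $\mu$.

Put $\sF=\sK^{-1/2}\Xi$, $\sM_\alpha=\sK^{-1/2}\Omega_\alpha\sK^{-1/2}$ and $\sM=\sum_\alpha\Pi_\alpha\sM_\alpha$. The usual non-affine minimization \cite{Lemaitre} gives
\be\label{eq:pencil}
\begin{gathered}
\sC(\Pi)=\sC_0+\sF^T\sM(1+\sM)^{-1}\sF,\\
\text{stable}\iff 1+\sM\succ0 .
\end{gathered}
\ee
The matrix $\sC_0=\sC_\aff-\sF^T\sF$ is positive definite, again by rigidity. This holds in any dimension. The rest of this section prepares the converse.

Our first building block is a \emph{linkage}. Let $\phi(u)$ be a nonzero linear function of the displacements of some nodes in the unit square, vanishing on rigid motions. Appendix~\ref{app:link} proves the following.

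\medskip\noindent\textbf{Lemma.} \emph{For every sufficiently large $Y$ one can add $m$ nodes inside the square and $2m+1$ bonds with $Y_k=Y$, for some $m$, such that (a) the new nodes have no zero mode when the old nodes are fixed, and (b) the minimum of $\sum Ye_k^2/\ell_k$ over the new nodes, summed over the new bonds, is $\phi(u)^2$.}
\medskip

Our linkages will carry no pre-stress. By (a), their nodes can then be eliminated from $q$ without affecting stability, and by (b) each linkage adds $\phi^2$ to $q$. The strain itself can serve in $\phi$, through
\[
\epsilon_{xx}=e_{AB},\quad\epsilon_{yy}=e_{AD},\quad\gamma=\sqrt2\,e_{AC}-e_{AB}-e_{AD},
\]
where $e_{AC}$, for example, is the linearized change of the distance $AC$.

The second building block is a \emph{kink}. Take a bond $k=P_-P_+$ with tension $\tau_k=t\Pi_\alpha$, $t\neq0$, and insert a node $P$ at its midpoint. Both halves keep $Y_k$ and $\tau_k$. With $\hat p\perp\hat n_k$ a unit vector, write
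\[
u_P=\tfrac12(u_{P_-}+u_{P_+})+\xi\hat n_k+\zeta\hat p .
\]
The halves have relative displacements $u_k/2\pm(\xi\hat n_k+\zeta\hat p)$. The cross terms cancel in Eq.~(\ref{eq:q}), so $q$ increases by exactly
\be\label{eq:kink}
\frac{4(Y_k+\tau_k)}{\ell_k}\,\xi^2+\mathrm{sgn}(t)\,\Pi_\alpha y^2,\quad
y=2\sqrt{\frac{|t|}{\ell_k}}\;\zeta .
\ee
The $\xi$ term is positive and decoupled, so we discard it. What remains is a new coordinate $y$ that feels the pre-stress and is decoupled from all the old ones. It vanishes on rigid motions. Either half can be kinked again.

We now combine the two blocks. Let symmetric matrices $\sM_\alpha$ and a matrix $\sF$ be prescribed, and let a planar \emph{host} frame, driven at the four corners, be given. For each nonzero eigenvalue $\lambda$ of each $\sM_\alpha$, with unit eigenvector $v$, form the row $|\lambda|^{1/2}v^T$ and the number $\mathrm{sgn}(\lambda)\Pi_\alpha$. Collect the rows in a matrix $\sL$ and the numbers in a diagonal matrix $\sJ$, so that $\sM=\sL^T\sJ\sL$. Make one kink per row, in a bond whose tension is a positive multiple of the corresponding entry of $\sJ$. Choose $\eta\ge0$ such that $\sG=\sL\sL^T+\eta\succ0$, and add one linkage for each component of $\sG^{-1/2}(y-\sL\sF\epsilon)$. The result, which we call a \emph{graft}, has
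\be\label{eq:graft}
q=q_{\rm host}+y^T\sJ y+(y-\sL\sF\epsilon)^T\sG^{-1}(y-\sL\sF\epsilon).
\ee

The grafted frame is rigid. A zero mode has $\xi=0$ at each kink and is a rigid motion on the host. After this motion is subtracted, the linkages force $y=0$, and their own nodes are then at rest. A kink and a linkage together leave $N_b-2N_s$ unchanged, so by Eq.~(\ref{eq:count}) no SSS is created. The SSS are therefore those of the host, the linkages are indeed unstressed, and the admissible range is unchanged.

By Eq.~(\ref{eq:graft}), the grafted frame is stable if and only if the host is stable and $\sG^{-1}+\sJ\succ0$. The latter says that all eigenvalues of $1+\sG\sJ$ are positive. Minimizing over $y$ gives
\be\label{eq:graftC}
\sC=\sC_{\rm host}+\sF^T\sL^T\sJ(1+\sG\sJ)^{-1}\sL\sF .
\ee
At $\eta=0$ we have $\sL^T\sJ(1+\sL\sL^T\sJ)^{-1}\sL=\sM(1+\sM)^{-1}$, and $\sL\sL^T\sJ$ has the same nonzero eigenvalues as $\sM$. For $s=1$ the rows of $\sL$ are orthogonal, so $\eta=0$ is allowed, and the graft reproduces the pre-stress dependence in Eq.~(\ref{eq:pencil}) exactly. It only remains to find hosts with constant moduli.

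Our findings are (\emph{i}) that Eq.~(\ref{eq:pencil}) is a complete description of the linear response, (\emph{ii}) that a stress-weighted non-affinity decreases with pre-stress and obeys sharp bounds, and (\emph{iii}) that a zero of the modulus forces multistability. Section~\ref{sec:linear} establishes (\emph{i}) and (\emph{ii}), and Sec.~\ref{sec:nonlinear} establishes (\emph{iii}).

\section{Linear response of self-stressed frames: Attainable moduli and non-affinity}
\label{sec:linear}

We begin with the central case of finding (\emph{i}).

\medskip\noindent\textbf{Theorem 1.} \emph{(a) For every square frame there are $\mu_0>0$ and finitely many pairs $w_j\ge0$, $\lambda_j\ne0$ such that, for admissible $\Pi$,}
\be\label{eq:poles}
\begin{gathered}
\mu(\Pi)=\mu_0+\sum_j\frac{w_j\lambda_j\Pi}{1+\lambda_j\Pi},\\
\text{stable}\iff 1+\lambda_j\Pi>0\ \text{ for all }j .
\end{gathered}
\ee
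\emph{If the frame is tensile, all $\lambda_j$ are positive.}

\emph{(b) Conversely, let any such numbers and any $R>0$ be given. For every sufficiently large $Y$ there is a square frame with all $Y_k=Y$ for which $[-R,R]$ is admissible and Eq.~(\ref{eq:poles}) holds on $[-R,R]$. If all $\lambda_j$ are positive, the frame can be chosen tensile.}
\medskip

Part (a) follows by diagonalizing $\sM_1$ in Eq.~(\ref{eq:pencil}). The $\lambda_j$ are its nonzero eigenvalues, and the $w_j$ are the squared components of the shear column of $\sF$ along the eigenvectors. In particular $\sum_jw_j\le\mu_\aff-\mu_0$. In a tensile frame $\Omega_1$ is positive semidefinite, because $\Delta_k=0$ on the sides.

For part (b), start from the four sides and add a linkage with $\phi=\sqrt{2\mu_0}\,e_{AC}$. Add the nodes $U=(\frac14,\frac14)$ and $V=(\frac34,\frac14)$, and the bonds $AU$, $AV$, $BU$, $BV$ and $UV$. The sides and the linkage make the corners rigid, and $U$ and $V$ are each held by $A$ and $B$. This host is thus rigid, and Eq.~(\ref{eq:count}) gives $s=1$. Its SSS lives on the braced trapezoid $ABVU$:
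\[
\frac{t_k}{\ell_k}=
\begin{cases}
-2&\text{on }AB,\\
-4&\text{on }AU,\ BV,\\
-8&\text{on }UV,\\
+4&\text{on }AV,\ BU .
\end{cases}
\]
Simple shear leaves $A$ and $B$ at rest and extends no side to first order. Hence
\[
q_{\rm host}=\mu_0\gamma^2+z^T(Y\sK'+\Pi\Omega')z,\qquad z=(u_U,u_V),
\]
with $\sK'\succ0$ and $\Omega'$ independent of $Y$. For large $Y$ the host is admissible and stable on $[-R,R]$, with constant modulus $\mu_0$. Now graft with $\eta=0$, $\sM_1=\mathrm{diag}(\lambda_j)$ and $(\sF\epsilon)_j=\sqrt{w_j}\,\gamma$, placing the kinks along $AV$ for $\lambda_j>0$ and along $AU$ for $\lambda_j<0$. The functions $\phi$ and the nodes they involve do not depend on $Y$, so one large $Y$ serves for all linkages. This gives Eq.~(\ref{eq:poles}).

For a tensile frame, replace $U$, $V$ and their five bonds by a tendon, that is, a second bond from $A$ to $B$. It has $t=2$ against $t=-2$ in the side, the host again has constant modulus $\mu_0$, and all kinks go into the tendon. This completes the proof.

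In units where $Y=1$, as in Ref.~\cite{Bose}, every curve (\ref{eq:poles}) thus occurs once $\mu$ and $\Pi$ are scaled down by a common factor. Some scaling is unavoidable, since in those units the sides already require $\Pi<2$.

The frames just built have collinear nodes and many unstressed bonds, and one might suspect that disordered frames are more limited. We now show that they have the same limits. Let $I=(\Pi_-,\Pi_+)$ be a bounded interval containing $0$. Call $\mu^*$ \emph{attainable} on $I$ if it is the locally uniform limit of the moduli of a sequence of square frames, for which each compact subset of $I$ is eventually admissible and stable.

\medskip\noindent\textbf{Theorem 2.} \emph{A function is attainable on $I$ if and only if}
\be\label{eq:kraus}
\mu^*(\Pi)=a+b\Pi-\int\frac{\Pi^2}{1+\lambda\Pi}\,d\nu(\lambda),
\ee
\emph{with $a\ge0$, $b$ real, and $\nu$ a finite positive measure on $[-1/\Pi_+,-1/\Pi_-]$. Each frame in the sequence can be chosen to have a single $Y$, internal nodes in general position, nonzero tension in every bond, and a graph grown from Snelson's X by splitting internal bonds.}
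\medskip

Snelson's X is the square with a central node joined to all four corners. A function is \emph{operator concave} if it remains concave when applied to Hermitian matrices of any size. By the theorem of Kraus, Bendat and Sherman \cite{Kraus}, these are exactly the functions (\ref{eq:kraus}) with $a$ unrestricted.

To prove Theorem 2, note that
\[
\frac{w\lambda\Pi}{1+\lambda\Pi}=w\lambda\Pi-\frac{w\lambda^2\Pi^2}{1+\lambda\Pi}.
\]
Every modulus $\mu_n$ therefore has the form (\ref{eq:kraus}), with a measure $\nu_n$ that has masses $w_j\lambda_j^2$ at the $\lambda_j$. By stability, the supports eventually lie in any neighborhood of $[-1/\Pi_+,-1/\Pi_-]$. For a fixed small $p>0$,
\[
2\mu_n(0)-\mu_n(p)-\mu_n(-p)\ge2p^2\nu_n(\mathbb R).
\]
If the $\mu_n$ converge, the total masses are thus bounded, and a subsequence of the $\nu_n$ converges weakly. The constant and linear coefficients then converge too, and the limit has the form (\ref{eq:kraus}).

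Conversely, approximate $\nu$ weakly by finitely many masses $\nu_j$ at nonzero interior points $\lambda_j$, and put $w_j=\nu_j/\lambda_j^2$. Correct the slope with one more pair, having $w\lambda=b-\sum_jw_j\lambda_j$ and $\lambda$ of the same sign. As this $\lambda$ tends to zero, so does its mass $w\lambda^2$. Take $\mu_0>0$ tending to $a$ and apply Theorem 1(b). Appendix~\ref{app:generic} shows that the resulting frames can be perturbed into frames of the stated kind, which completes the proof.

Theorem 2 says much more than concavity. The concave curve $1-\Pi^4$, for instance, cannot even be approximated, since zero curvature at the origin forces $\nu=0$. Small-pre-stress data also limit the response at large pre-stress. If $\mu''(0)\neq0$, the mean of $\lambda$ under $\nu$ is $\bar\lambda=-\mu'''(0)/3\mu''(0)$. Throughout the stable range, $1+\bar\lambda\Pi>0$, and Jensen's inequality gives
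\be\label{eq:pade}
\mu(\Pi)\le\mu(0)+\mu'(0)\Pi+\frac{\mu''(0)\,\Pi^2}{2(1+\bar\lambda\Pi)} .
\ee
So if $\mu'''(0)\ne0$, no frame remains stable up to $\Pi=3\mu''(0)/\mu'''(0)$. These bounds are sharp, because the right-hand side of Eq.~(\ref{eq:pade}) is itself attainable.

We complete finding (\emph{i}) with the full tensor. Here we drop the four side bonds and the normalization based on them, since sides stiff enough to carry the pre-stress would bound the stretching moduli from below.

\medskip\noindent\textbf{Theorem 3.} \emph{Prescribe a $3\times3$ matrix $\sC_0\succ0$, symmetric matrices $\sM_1,\dots,\sM_s$ of any common size, a matrix $\sF$, and a bounded set of values of $\Pi$. Consider rigid planar frames driven at the four corners, with a single $Y$ and exactly $s$ SSS, for which this set is admissible. For $s=1$, one such frame obeys Eq.~(\ref{eq:pencil}) exactly on the set. For $s\ge2$, there is a sequence of them that is eventually stable where $1+\sM\succ0$, with moduli converging there to Eq.~(\ref{eq:pencil}), and eventually unstable where $1+\sM$ has a negative eigenvalue.}
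\medskip

For the proof, join the corners by five linkages that add
\[
\epsilon^T\sC_0\epsilon+|u_A-u_B+u_C-u_D|^2
\]
to $q$. The second term vanishes exactly on affine displacements, so the sum vanishes only on rigid motions. Add $s$ small copies of the braced trapezoid, each tied to the corners by three bonds whose lines are neither concurrent nor parallel. This host is rigid and has $s$ SSS, one on each copy; let $\Pi_\alpha$ be their amplitudes. Under any strain each copy can follow by a rigid motion that extends no bond. This motion is also a null vector of the copy's stress term. Once it is subtracted, the copy contributes a decoupled form $Y\sK'+\Pi_\alpha\Omega'$ with $\sK'\succ0$. For large $Y$ the host is therefore stable on the prescribed set, with $\sC_{\rm host}=\sC_0$. Each copy has bonds of both signs, so we can graft. Take $\eta=0$ if $s=1$, and otherwise let $\eta\to0$ in Eq.~(\ref{eq:graftC}) and in the eigenvalues of $1+\sG\sJ$.

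We turn to finding (\emph{ii}), for square frames under simple shear. Equation (\ref{eq:exact}) singles out the stress-weighted non-affinity
\[
\calN=\frac{1}{\gamma^2}\sum_k\frac{t_k}{\ell_k}|\Delta_k|^2 .
\]
Differentiating $\min_\delta q$ with respect to $\Pi$ gives the exact relation
\be\label{eq:N}
\calN=\mu'(\Pi)=\sum_j\frac{w_j\lambda_j}{(1+\lambda_j\Pi)^2}.
\ee
Thus $\calN$ is nonincreasing throughout the stable range of every frame. For tensile frames and $\Pi>0$, the inequality $(1+x)^2\ge4x$ yields
\be\label{eq:Nbound}
0\le\calN\le\frac{\mu_\aff-\mu_0}{4\Pi}.
\ee
The constant is optimal. In Snelson's X with one spoke stiffer than the other three, $\Omega_1$ is a multiple of the identity and the shear column of $\Xi$ is an eigenvector of $\sK$. A single $\lambda$ then carries all the weight, and equality holds at $\Pi=1/\lambda$, which stiff sides make admissible.

The measure used in Ref.~\cite{Bose} is the bond average $N=\gamma^{-2}\langle|\Delta_k|^2/\ell_k^2\rangle$. If $t_k\ell_k\ge c>0$ on the internal bonds, then $N\le\calN/cN_b$. The behavior $N\sim1/\Pi$ seen there thus has the form of a rigorous upper envelope. It can only persist over a limited range, because Eq.~(\ref{eq:N}) bounds $\int_0^\Pi\calN\,d\Pi'$ by $\mu_\aff-\mu_0$.

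The suppression also holds at finite strain. Write Eq.~(\ref{eq:exact}) as $\calE_0+\Pi Q(\delta)$, and let $\delta_1$ and $\delta_2$ be global minimizers at the same $\Lambda$ and at $\Pi_1<\Pi_2$. Adding the two inequalities that express their minimality gives $(\Pi_2-\Pi_1)[Q(\delta_2)-Q(\delta_1)]\le0$. So $Q$ never increases, even when the ground state jumps. Comparison with $\delta=0$ gives, for $\Pi>0$,
\[
Q\le\frac{\calE_0(\Lambda,0)-\min_\delta\calE_0(\Lambda,\delta)}{\Pi}.
\]

\section{Nonlinear response of self-stressed frames: Coexisting rest states}
\label{sec:nonlinear}

We now let a square frame choose its own shear. A \emph{rest state} is a local minimum of $\calE$ with respect to $\gamma$ and all internal nodes. Suppose that $\mu(\Pi_c)=0$ at an admissible $\Pi_c$ where the frame, with corners held, is stable. Such a point exists whenever an end of the stable range is admissible and has $w_j>0$, since $\mu\to-\infty$ there. Because $\mu$ is concave and $\mu(0)>0$, it changes sign at $\Pi_c$.

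Near $(\gamma,\Pi)=(0,\Pi_c)$, the implicit function theorem gives a unique analytic branch $\delta(\gamma,\Pi)$ of local minimizers at fixed $\gamma$. Its energy is
\[
W(\gamma,\Pi)=\tfrac12\mu(\Pi)\gamma^2+O(\gamma^3),
\]
and local minima of $W$ in $\gamma$ are rest states. Either $W(\gamma,\Pi_c)$ vanishes identically, or it starts with a term $c\gamma^n$, where $c\neq0$ and $n\ge3$. Finding (\emph{iii}) is that every case is multistable.

\medskip\noindent\textbf{Theorem 4.} \emph{If $W(\gamma,\Pi_c)\equiv0$, the frame has a continuum of rest states at $\Pi_c$. Otherwise it has at least two rest states for all $\Pi\ne\Pi_c$ close enough to $\Pi_c$: on both sides if $n$ is odd, on the side $\mu<0$ if $n$ is even and $c>0$, and on the side $\mu>0$ if $n$ is even and $c<0$.}
\medskip

The first case is immediate. For the others, note that the frame is connected and all bonds have positive stiffness. Hence $\calE\to\infty$ as $|\gamma|+|\delta|\to\infty$, and a global minimum exists.

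If $n$ is odd or $c<0$, some configuration has negative energy at $\Pi_c$. By continuity, the global minimum stays below a fixed negative number for $\Pi$ near $\Pi_c$. On the side $\mu>0$, the undeformed state, with energy zero, is a second rest state.

If $n$ is odd or $c>0$, choose a small $\gamma_1$ such that $W(\gamma,\Pi_c)>0$ for $0<\gamma/\gamma_1\le1$. On the side $\mu<0$, and close to $\Pi_c$, the function $W$ is negative just next to $\gamma=0$ and positive at $\gamma_1$. It has a minimum in between, whose energy tends to zero as $\Pi\to\Pi_c$. For odd $n$ this rest state differs from the global minimum just found. For even $n$ and $c>0$, the two signs of $\gamma_1$ give two such states. This proves the theorem.

The local cases are those of Koiter's post-buckling theory \cite{Koiter}, and the global minimum supplies the second state where the local theory has only one. They suggest an explanation for the two kinds of bistability in Ref.~\cite{Bose}. A nonzero cubic term gives a well near $\gamma=0$ and a distant one. Two small wells that grow smoothly out of the undeformed state at $\Pi_c$ require that term to vanish.

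\section{Discussion}

We have classified what self-stress can do to the linear moduli of a frame. By Eq.~(\ref{eq:pencil}), the shear modulus of a rigid frame of any size, dimension and number of SSS has the form (\ref{eq:poles}) along any line of pre-stresses through zero. By Theorem 1, a planar frame with one SSS and one material reproduces that curve exactly. Additional SSS provide more control parameters, but no new one-parameter curves.

The forward direction uses familiar tools: the stress matrix \cite{Connelly,Guest}, non-affine relaxation \cite{Lemaitre,Cui}, and spectral representations and bounds like those for composites \cite{Milton}. A link between internal stress, non-affinity and modulus was proposed for active networks in Ref.~\cite{Sheinman}; Eq.~(\ref{eq:N}) is an exact version for frames. The converse is, to our knowledge, new. Its closest relative is Ref.~\cite{GMO}, from which, with Ref.~\cite{CES}, we take the idea of superposing rank-one networks. Those networks are unstressed and use freely chosen spring constants. Here the kink takes the place of a mass, and can have either sign. The linkage has a single $Y$ and adds neither a floppy mode nor an SSS.

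The restriction to operator concave curves does not depend on the convention (\ref{eq:rest}). If the spring constants are held fixed instead, $q$ is still linear in $\Pi$. Measuring $\delta$ from its minimizer at $\Pi=0$ then gives $\mu=a+b\Pi-\Pi^2v^T(\sK+\Pi\Omega)^{-1}v$ for some $v$ and symmetric $\Omega$, which is again of the form (\ref{eq:kraus}).

Some questions remain open. For $s\ge2$, and for fully stressed generic frames, our converse holds only in the limit. Our tensile frames contain unstressed bonds, and we have not treated the converse with every internal bond taut. We have also allowed bonds to cross, and have not asked which curves are typical of a given random ensemble.

In summary, a designer who wants a given stiffness curve has one condition to check. If the curve is operator concave and nonnegative at zero pre-stress, a single state of self stress delivers it to any accuracy. If not, no frame does.

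\appendix

\section{Linkages from funicular polygons}
\label{app:link}

We prove the Lemma using the funicular polygon of graphic statics, which goes back to Varignon. Write $\phi(u)=\sum_i\phi_i\cdot u(X_i)$, with distinct nodes $X_i$ and nonzero vectors $\phi_i$. Since $\phi$ vanishes on rigid motions, the forces $\phi_i$ have zero sum and zero moment, and there are at least two of them. Fix an old node $X'\ne X_1$, the \emph{anchor}. Unless stated otherwise it is a corner.

Choose two points $O_1$, $O_2$ inside the square such that no $X_i$ lies on the line $O_1O_2$, neither point lies on a line through two of the nodes $X_i,X'$, and no $\phi_i$ is parallel to $X_iO_1$ or $X_iO_2$. Almost any pair will do. Resolve each $\phi_i$ along these two directions. This gives nonzero forces $f_1,\dots,f_m$ acting at $x_1=x_2=X_1$, $x_3=x_4=X_2$, and so on. Their lines of action pass alternately through $O_1$ and $O_2$.

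Next choose a line $\mathcal L=\{z:z\times g=h\}$ that is close to $O_1O_2$ but misses both points. It crosses the $m$ lines of action transversally, at distinct points inside the square. These points can be chosen to avoid any given finite set. For $\rho>0$ and $0\le i\le m$, define
\[
g_i=\rho g+\sum_{j\le i}f_j,\qquad h_i=\rho h+\sum_{j\le i}x_j\times f_j ,
\]
and $\mathcal L_i=\{z:z\times g_i=h_i\}$. Balance of forces and moments gives $g_m=g_0$ and $\mathcal L_m=\mathcal L_0$.

Let $Z_i$ be the intersection of $\mathcal L_{i-1}$ with the line of action $z\times f_i=x_i\times f_i$. Adding the two equations shows that $Z_i$ also lies on $\mathcal L_i$. As $\rho\to\infty$, all $\mathcal L_i$ tend to $\mathcal L$. So for $\rho$ at least some $\rho_0$, the $Z_i$ are distinct new points inside the square that depend continuously on $\rho$, and $g_{i-1}$ is not parallel to $f_i$.

The new bonds are the $m$ spokes $x_iZ_i$, which are parallel to $f_i$; the $m$ ring bonds $Z_iZ_{i+1}$ (with $Z_{m+1}=Z_1$), which are parallel to $g_i$; and the bond $Z_1X'$.

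To prove (a), fix the old nodes and suppose that no new bond extends. The node $Z_1$ is held by its spoke and by the anchor, which is off the line of that spoke. If $Z_i$ is at rest, the displacement of $Z_{i+1}$ is perpendicular to both $g_i$ and $f_{i+1}$, and so vanishes. All new nodes are therefore at rest.

To prove (b), sum by parts using $f_i=g_i-g_{i-1}$:
\begin{align*}
\phi(u)={}&\sum_if_i\cdot[u(x_i)-u(Z_i)]\\
&+\sum_ig_i\cdot[u(Z_i)-u(Z_{i+1})]=\sum_kc_ke_k .
\end{align*}
Here $|c_k|$ is $|f_i|$ on the spokes, $|g_i|$ on the ring, and zero on $Z_1X'$. By (a), as the $2m$ new coordinates vary, the $2m+1$ extensions fill an affine space of dimension $2m$. This must be the whole hyperplane $\sum_kc_ke_k=\phi(u)$. By the Cauchy--Schwarz inequality,
\[
\min\sum_k\frac{Y}{\ell_k}e_k^2=\frac{Y}{S(\rho)}\,\phi(u)^2,\qquad S(\rho)=\sum_kc_k^2\ell_k .
\]
The function $S$ is continuous and tends to infinity, because the $|g_i|$ diverge while the ring lengths have positive limits. For every $Y\ge S(\rho_0)$ some $\rho$ gives $S(\rho)=Y$, which proves (b).

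As $Y\to\infty$ we have $\rho\to\infty$, so the new nodes converge to the chosen points on $\mathcal L$. A node of an earlier linkage can therefore also serve as anchor, if its limiting position is used in choosing $O_1$ and $O_2$.

\section{Generic frames from bond splitting}
\label{app:generic}

To \emph{split} a bond is to replace it by a path through a new node, and to join that node to a third old node. This is the Henneberg move used in Ref.~\cite{Bose}. We first show that the frames of Theorem 1(b), with the trapezoid host, can be given graphs that arise from Snelson's X in this way.

The graph of a linkage arises from the single bond $X_1X'$, provided $X'\ne X_2$:
\begin{enumerate}
\item Split $X_1X'$ by $Z_1$, joined to $X_2$.
\item Split $Z_1X_2$ by $Z_3$, joined to $X_1$.
\item Split $Z_3X_1$ by $Z_2$, joined to $Z_1$.
\item For $i=4,\dots,m$, split $Z_{i-1}Z_1$ by $Z_i$, joined to $x_i$.
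\end{enumerate}

In the proof of Theorem 1(b) the matrix $\sG$ is diagonal, so each kink $P$ has its own linkage. Take $X_1=P$, take for $X_2$ an end of the kinked bond that is not a corner, and take as anchor a corner that is not an end of that bond. Splitting the bond by $P$, joined to the anchor, and then applying steps 1--4 produces the kink and its linkage.

It remains to obtain the host. Let $O$ be the central node of Snelson's X. Split $OB$ by $P$, joined to $A$. Then split $PA$ by $U$, joined to $B$, and split $PB$ by $V$, joined to $A$. This yields the trapezoid with a kink $P$ in $UV$, and a bond $PO$. The bonds $OA$, $OC$ and $OD$ are the outcome of step 1 with $Z_1=O$, $X_1=A$, $X_2=C$ and $X'=D$, so steps 2--4 turn them into the linkage for $e_{AC}$. Steps 1--4 turn $PO$ into a linkage for the kink $P$, with $X_1=P$, $X_2=U$ and anchor $O$. We give this extra kink $w=0$ and $-1/R<\lambda<0$, so that it changes neither modulus nor stability on $[-R,R]$.

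Next we recall why any graph grown in this way is fully stressed in general position (cf.\ Ref.~\cite{Berg}). We claim that, for almost all positions of the internal nodes, removing any one bond leaves a rigid frame. Rigidity is the nonvanishing of some minor, a polynomial in the positions, so one example for each removed bond suffices. Snelson's X has the property, since it is rigid and its SSS is nonzero on every bond. Suppose a frame has the property, and split one of its bonds.

If one of the three new bonds is removed, what is left is the old frame without the split bond, plus a node held by two bonds. This is generically rigid. If an old bond is removed, place the new node on the split bond. A zero mode then leaves the length of that bond unchanged to first order, so it is a rigid motion on the old nodes. The third new bond, which is generically transverse, holds the new node. This proves the claim. A rigid frame with $2N_s-3$ bonds has no SSS, so the unique SSS of the full frame cannot vanish on any bond.

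Finally, move the internal nodes of our frame slightly, into general position. Rigidity persists, so $s=1$, and the normalized SSS varies continuously. So do $\sC_\aff$, $\sK$, $\Omega_1$ and $\Xi$. On any compact set of admissible, stable $\Pi$, the perturbed frame therefore remains admissible and stable, and its modulus is uniformly as close to the original as we wish. This completes the proof of Theorem 2.

\end{document}
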